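\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{assumption}{\bf Assumption}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Representation of solutions to convolution equations]{A short proof of the representation theorem for convolution integral equations on a finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the eigenvalue problem for a convolution operator on a finite interval, with an even kernel of algebraic decay whose Fourier transform decreases away from the origin. Ponomarev obtained an exact representation of the eigenfunctions by constructing and solving an integro-differential equation on a half-line. We give a short proof of this representation, under the same assumptions, starting from one algebraic identity in the Fourier domain. Inverting the identity gives the solution inside the interval, and projecting it onto a Hardy space gives the continuation of the solution outside. The parity of the eigenfunctions follows from a single choice of test function. We also restore a sign missing from the original statement in the odd case, and show on an example that it is needed.
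\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many problems of potential theory, radiative transfer and signal analysis lead to a convolution operator restricted to an interval. We are concerned with its eigenfunctions, that is, with the non-zero solutions $f\in L^2(A)$ of
\begin{equation}
\int_{A}K(x-t)f(t)\,dt=\lambda f(x),\qquad x\in A,\label{eq:main}
\end{equation}
where $A:=(-a,a)$, $a>0$, and the kernel $K$ is real and even.

On a half-line, such an equation is solved by a scalar Wiener--Hopf factorisation. On an interval, the two endpoints interact, and the same factorisation gives an exact but implicit formula in which the interaction appears as a separate term. This way of working is classical \cite[Ch.~V]{No58}. Latter \cite{La58} used it for exponentially decaying kernels, and Hutson \cite{Hu64} justified the resulting approximations when $\hat K$ is positive and monotone on the half-line. Tracy and Widom \cite[Sect.~2]{TW16} present a version for non-vanishing symbols that uses only projections on the real line. For \eqref{eq:main}, however, the symbol $\hat K-\lambda$ has two real zeros. Widom \cite{Wi06} treats symbols with two real zeros by splitting off a quadratic factor, again assuming exponential decay. A similar splitting is used for Toeplitz matrices in \cite{DIK12}.

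Following the study of a particular kernel in \cite{BLP19}, Ponomarev \cite[Thm~3.1]{Po21} obtained a representation of the solutions of \eqref{eq:main} that requires only algebraic decay of $K$. It is the basis of his large interval asymptotics. His proof, the only one known to us, convolves the equation with a regularised resolvent kernel and splits that kernel into three parts. Two differential operators and a passage to the limit then produce an integro-differential equation on a half-line. This is recast as a Riemann--Hilbert problem, which is solved by Liouville's theorem and the determination of two constants. The parity of the solutions is proved beforehand from an energy identity and a further argument on boundary values.

In the present work, we show that these constructions can be omitted. Continue $f$ to $\R$ by the equation, and let $v$ be the part of $f$ outside $A$. The convolution theorem gives
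\[
\hat f=\frac{\hat K}{\hat K-\lambda}\,\hat v .
\]
The zeros of the denominator need no regularisation here, because $\hat v$ vanishes at the same points. One half of the theorem is the inverse Fourier transform of this identity, and the other half is its projection onto a Hardy space. The representation and the choice of the function to be factorised are due to \cite{Po21}, and the projection technique is the classical one mentioned above. Our contribution is the direct derivation, which uses no result of \cite{Po21}.

Section \ref{sec:props} lists the assumptions and proves the parity of the solutions. Section \ref{sec:repr} states and proves the representation theorem. The statement contains one correction: for odd solutions, the term $q$ in \eqref{eq:phi} enters with a minus sign, whereas \cite{Po21} prints a plus. Section \ref{sec:ill} shows on an explicit kernel that this correction is necessary, and Section \ref{sec:concl} concludes.

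\section{Assumptions and solution properties}
\label{sec:props}

We keep the notation of \cite{Po21}. Thus $\chi_S$ is the characteristic function of a set $S$, and
\[
\hat g(k):=\int_\R g(x)e^{2\pi ikx}dx,\qquad
\mathcal H[F](k):=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{F(\tau)}{k-\tau}\,d\tau,\qquad
P_\pm:=\frac12\pm\frac i2\mathcal H,
\]
all extended to $L^2(\R)$ in the usual way. Let $H^2_\pm$ be the space of Fourier transforms of $L^2$ functions vanishing on $\R_\mp$. Let $H^\infty_\pm$ be the space of bounded analytic functions in the half-plane $\pm\operatorname{Im}z>0$. We identify analytic functions with their boundary values.

We use the following textbook facts \cite[Ch.~11]{Du70}, \cite[Ch.~VI]{Ko98}. The space $H^2_\pm$ consists of the analytic functions in $\pm\operatorname{Im}z>0$ whose $L^2$ norms on horizontal lines are uniformly bounded. In particular, it is preserved by multiplication by $H^\infty_\pm$. The operators $P_\pm$ are the projectors of the orthogonal decomposition $L^2=H^2_+\oplus H^2_-$, and
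\begin{equation}
P_\pm[F](z)=\pm\frac1{2\pi i}\int_\R\frac{F(\tau)}{\tau-z}\,d\tau,\qquad \pm\operatorname{Im}z>0.\label{eq:cauchy}
\end{equation}

The assumptions on the kernel are those of \cite{Po21}.

\begin{assumption}\label{ass:1}
$K$ is real-valued and even.
\end{assumption}
\begin{assumption}\label{ass:2}
$K\in C^2(\R)$, and $K$, $K'$, $K''$ are $\mathcal O(|x|^{-\alpha})$ at infinity for some $\alpha>1$. Moreover, $\hat K\in C^1(\R\setminus\{0\})$, with finite one-sided derivatives at $0$.
\end{assumption}
\begin{assumption}\label{ass:3}
The integral operator in \eqref{eq:main} is positive definite.
\end{assumption}
\begin{assumption}\label{ass:4}
$\hat K(k)$ is positive and strictly decreasing in $|k|$.
\end{assumption}

These assumptions imply
\begin{equation}
(1+k^2)\hat K\in L^1(\R)\cap L^\infty(\R).\label{eq:decay}
\end{equation}
Indeed, boundedness follows from $K,K''\in L^1$. Integrability follows from Fatou's lemma, since $\int_\R h^{-2}(1-\cos2\pi kh)\hat K(k)\,dk=h^{-2}(K(0)-K(h))$ stays bounded as $h\to0$.

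The next lemma contains all that we need about the spectrum. Its proof is a continuous counterpart of the sign-change argument of Trench \cite{Tr94} for Hermitian Toeplitz matrices.

\begin{lemma}\label{lem:props}
Suppose that $K$ satisfies Assumptions \ref{ass:1}--\ref{ass:4}, and let $f\neq0$, $\lambda$ solve \eqref{eq:main}. Then $\lambda=\hat K(k_0)$ for a unique $k_0>0$, the eigenvalue $\lambda$ is simple, and $f(-x)=\sigma f(x)$ with $\sigma=1$ or $\sigma=-1$.
\end{lemma}

\begin{proof}
Let $u$ be $f$ extended by zero. By Parseval's identity,
\begin{equation}
\int_\R(\hat K-\lambda)\,\hat u\,\overline{\hat g}\,dk=0\qquad\text{for every $g\in L^2(\R)$ vanishing outside $A$.}\label{eq:weak}
\end{equation}
Taking $g=u$ gives $0<\lambda<\hat K(0)$, which determines $k_0$.

Suppose that $\hat u(k_0)=0$. Then $w(x):=\int_{-\infty}^xe^{2\pi ik_0(t-x)}u(t)\,dt$ vanishes outside $A$, and $w'+2\pi ik_0w=u$. Hence $g:=u-4\pi ik_0w$ has the transform $\hat g=\frac{k+k_0}{k-k_0}\hat u$, and \eqref{eq:weak} becomes
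\[
\int_\R(\hat K-\lambda)\,\frac{k+k_0}{k-k_0}\,|\hat u|^2\,dk=0.
\]
The factor in front of $|\hat u|^2$ is negative for $k\neq\pm k_0$, so $u=0$, a contradiction. The linear functional $f\mapsto\hat u(k_0)$ is therefore injective on the eigenspace, which is thus one-dimensional. This eigenspace also contains $f(-x)$, and the parity follows.
\end{proof}

From now on, $u$ has the meaning above, and $f$ is continued to the whole line by
\begin{equation}
f:=\lambda^{-1}K*u.\label{eq:ext}
\end{equation}
The continuation has parity $\sigma$ and is of class $C^1$, with $f,f'\in L^1(\R)\cap L^2(\R)$.

\section{Representation of the solution}
\label{sec:repr}

\begin{theorem}[{\cite[Thm~3.1]{Po21}, with the sign of $q$ corrected}]\label{thm:repr}
Suppose that $K$ satisfies Assumptions \ref{ass:1}--\ref{ass:4}. Let $f\ne0$, $\lambda$ solve \eqref{eq:main}, and let $k_0$, $\sigma$ be as in Lemma \ref{lem:props}, with $\hat K'(k_0)\neq0$. Then, for $x\in A$,
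\begin{equation}\label{eq:repr}
\begin{split}
f(x)={}&\frac{2\pi i\hat K(k_0)}{\hat K'(k_0)}\,\hat\phi_+(k_0)\left(e^{2\pi ik_0(a-x)}+\sigma e^{2\pi ik_0(a+x)}\right)\\
&+\int_\R\hat\phi_+(k)\hat T_0(k)\left(e^{2\pi ik(a-x)}+\sigma e^{2\pi ik(a+x)}\right)dk,
\end{split}
\end{equation}
where, with the abbreviation $c:=2k_0/(\log\hat K)'(k_0)$,
\begin{equation}\label{eq:phi}
\begin{split}
\hat\phi_+(k)&:=\frac{if(a)}{2\pi(k+i)X_+(k)}+\sigma q(k),\\
q(k)&:=\frac{P_+[\hat e_+/X_-](i)-P_+[\hat e_+/X_-](k)}{4\pi^2(k^2+1)X_+(k)},
\end{split}
\end{equation}
\begin{equation}\label{eq:T0}
\hat T_0(k):=\frac{\hat K(k)}{\hat K(k)-\lambda}-\frac{c}{k^2-k_0^2},\qquad
\hat e_+(k):=\int_0^\infty e^{2\pi ikx}e_a(x)\,dx,
\end{equation}
\begin{equation}\label{eq:ea}
\begin{split}
e_a(x):=\int_0^\infty\Bigl[&(N_0''+4\pi^2k_0^2N_0)(x+t+2a)\\
&-4\pi^3c\,(k_0^2+1)e^{-2\pi(x+t+2a)}\Bigr]f(t+a)\,dt,
\end{split}
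\end{equation}
\begin{equation}\label{eq:N0}
N_0(x):=\int_\R e^{-2\pi ikx}\left[\hat T_0(k)+\frac{c}{k^2+1}\right]dk,
\end{equation}
\begin{equation}\label{eq:XG}
X_\pm:=G^{1/2}\exp\left(\pm\frac i2\mathcal H[\log G]\right),\qquad
G(k):=\frac{\lambda(k^2-k_0^2)}{(\lambda-\hat K(k))(k^2+1)}.
\end{equation}
\end{theorem}

Let us say how these formulas are read. The condition $\hat K'(k_0)\ne0$ is implicit in \cite{Po21}, since the statement divides by this number. The transform $\hat e_+$ is taken in $L^2$. The proof shows that $\hat\phi_+$ agrees almost everywhere with a continuous function, and $\hat\phi_+(k_0)$ is the value of that function.

If $\hat T_0$ is locally integrable, for instance if $\hat K'$ is H\"older continuous near $k_0$, then the integrals \eqref{eq:repr} and \eqref{eq:N0} converge absolutely. In this case \eqref{eq:N0} may be differentiated twice under the integral sign, as its integrand is $\mathcal O(\hat K(k)+k^{-4})$ at infinity. We do not assume this extra regularity. In general, the integral in \eqref{eq:repr} is a principal value, with intervals of equal length removed around $k_0$ and $-k_0$, and the operator $d^2/dx^2+4\pi^2k_0^2$ in \eqref{eq:ea} is applied under the integral sign of \eqref{eq:N0}.

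\begin{proof}
Set
\[
v:=f-u,\qquad \phi(t):=\chi_{\R_+}(t)f(t+a),\qquad \psi(t):=\chi_{\R_-}(t)f(t+a).
\]
By \eqref{eq:ext}, $\lambda\hat f=\hat K\hat u$, and so $\lambda\hat v=(\hat K-\lambda)\hat u$. Eliminating $\hat u$ and using the parity of $f$, we get, for $k\neq\pm k_0$,
\begin{equation}\label{eq:key}
\hat f(k)=\frac{\hat K(k)}{\hat K(k)-\lambda}\,\hat v(k),\qquad
\hat v(k)=e^{2\pi ika}\hat\phi(k)+\sigma e^{-2\pi ika}\hat\phi(-k).
\end{equation}
We first prove \eqref{eq:repr} with the continuous function $\hat\phi$ in place of $\hat\phi_+$, and then show that $\hat\phi=\hat\phi_+$.

\smallskip
\emph{Step 1: inversion.} By \eqref{eq:key},
\[
\hat f=\hat T_0\hat v+\frac{c\,\hat v}{k^2-k_0^2}.
\]
The left-hand side is integrable by \eqref{eq:decay}. So is the last term, because $\hat v=(\hat K-\lambda)\hat u/\lambda$ is bounded and is $\mathcal O(|k\mp k_0|)$ near $\pm k_0$. We may thus invert the Fourier transform term by term.

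In the inverse transform of $\hat T_0\hat v$, insert the expression \eqref{eq:key} for $\hat v$ and change $k$ to $-k$ in its second summand. As $\hat T_0$ is even, the result is the integral in \eqref{eq:repr}.

For the other term, let $z=k_0+i\epsilon$, $\epsilon>0$. Since $1/(k^2-z^2)$ is the transform of $\frac{\pi i}{z}e^{2\pi iz|x|}$, we have, for $x\in A$,
\[
\int_\R\frac{\hat v(k)e^{-2\pi ikx}}{k^2-z^2}\,dk
=\frac{\pi i}{z}\int_\R e^{2\pi iz|x-t|}v(t)\,dt
=\frac{\pi i}{z}\,\hat\phi(z)\left(e^{2\pi iz(a-x)}+\sigma e^{2\pi iz(a+x)}\right).
\]
As $|k^2-z^2|\geq|k^2-k_0^2|$ and $\phi\in L^1$, dominated convergence lets us put $\epsilon=0$. Multiplication by $c$ then gives the first term of \eqref{eq:repr}.

\smallskip
\emph{Step 2: the functions $X_\pm$ and $e_a$.} The function $G$ is continuous and positive, including at $\pm k_0$, and $G=1+\mathcal O(k^{-2})$ at infinity. Hence $\log G\in L^2\cap L^\infty$. We have $X_\pm=e^{h_\pm}$ with $h_\pm:=P_\pm[\log G]\in H^2_\pm$, so that $X_+X_-=G$. By \eqref{eq:cauchy}, $\operatorname{Re}h_\pm$ is half the Poisson integral of $\log G$, and is therefore bounded in its half-plane. Since $|e^h-1|\leq|h|e^{|\operatorname{Re}h|}$, it follows that
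\begin{equation}\label{eq:factors}
X_+\in H^\infty_+\cap(1+H^2_+),\qquad 1/X_-\in H^\infty_-\cap(1+H^2_-).
\end{equation}

Next, define $L$ by
\begin{equation}\label{eq:L}
\hat L:=4\pi^2(k_0^2-k^2)\frac{\hat K}{\hat K-\lambda}=4\pi^2\left[(k^2+1)G+k_0^2-k^2\right].
\end{equation}
This also equals $4\pi^2(k^2+1)G\hat K/\lambda$, so $\hat L\in L^1\cap L^\infty$ by \eqref{eq:decay}. The operator $d^2/dx^2+4\pi^2k_0^2$ multiplies the bracket in \eqref{eq:N0} by $4\pi^2(k_0^2-k^2)$, turning it into $\hat L+4\pi^2c(k_0^2+1)/(k^2+1)$. As $1/(k^2+1)$ is the transform of $\pi e^{-2\pi|x|}$, the bracket in \eqref{eq:ea} is just $L(x+t+2a)$. Thus $e_a$ is the restriction to $\R_+$ of the $L^2$ function
\[
E(x):=\int_0^\infty L(x+t+2a)\phi(t)\,dt,\qquad x\in\R,
\]
and consequently
\begin{equation}\label{eq:E}
\hat E(k)=\hat L(k)e^{-4\pi ika}\hat\phi(-k),\qquad \hat E-\hat e_+\in H^2_-.
\end{equation}

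\smallskip
\emph{Step 3: projection.} Multiply the first identity in \eqref{eq:key} by $4\pi^2(k_0^2-k^2)e^{-2\pi ika}$. Since $e^{-2\pi ika}\hat f=\hat\phi+\hat\psi$, this gives
\[
4\pi^2(k_0^2-k^2)(\hat\phi+\hat\psi)=\hat L\hat\phi+\sigma\hat E.
\]
Collect the terms in $\hat\phi$ by \eqref{eq:L}, and divide by $4\pi^2(k-i)X_-$:
\begin{equation}\label{eq:WH}
(k+i)X_+\hat\phi+\frac{\sigma\hat E}{4\pi^2(k-i)X_-}=\frac1{X_-}\left(-k+\frac{k_0^2-ik}{k-i}\right)\hat\psi.
\end{equation}
Put $b:=if(a)/(2\pi)$. One integration by parts shows that
\[
k\hat\phi\in b+H^2_+,\qquad -k\hat\psi\in b+H^2_-.
\]
By \eqref{eq:factors}, the first term of \eqref{eq:WH} therefore lies in $b+H^2_+$, and the right-hand side lies in $b+H^2_-$. Subtract $b$ from both sides and apply $P_+$. The right-hand side disappears, and $\hat E$ may be replaced by $\hat e_+$ in view of \eqref{eq:E}. We obtain
\begin{equation}\label{eq:proj}
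(k+i)X_+\hat\phi-b=-\frac{\sigma}{4\pi^2}P_+\!\left[\frac{\hat e_+}{(\,\cdot-i)X_-}\right]
=\sigma\,\frac{P_+[\hat e_+/X_-](i)-P_+[\hat e_+/X_-](k)}{4\pi^2(k-i)},
\end{equation}
where the second equality is partial fractions in \eqref{eq:cauchy}. Division by $(k+i)X_+$ gives $\hat\phi=\hat\phi_+$.
\end{proof}

\section{Illustration on an explicit kernel}
\label{sec:ill}

In \cite{Po21}, formula \eqref{eq:phi} has $q$ in place of $\sigma q$. The Riemann--Hilbert problem derived there does carry the parity sign, which is lost in the course of its solution. The slip does not affect the approximate formulas of that paper, as they discard $q$. The following example, which is not needed for the proof above, shows that the exact statement requires the sign.

Take $K(x)=\frac\pi2(1+2\pi|x|)e^{-2\pi|x|}$. Then $\hat K(k)=(1+k^2)^{-2}$, and Assumptions \ref{ass:1}--\ref{ass:4} hold. With $\mu:=(k_0^2+2)^{1/2}$, we find
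\[
G=\frac{k^2+1}{k^2+\mu^2},\qquad X_\pm=\frac{k\pm i}{k\pm i\mu},\qquad
\hat T_0=\frac{1+k_0^2}{2(k^2+\mu^2)},\qquad \hat L=\frac{4\pi^2}{\lambda(k^2+\mu^2)}.
\]
By \eqref{eq:E},
\[
\frac{\hat E}{(k-i)X_-}=\frac{F(k)}{k+i\mu},\qquad F(k):=\frac{4\pi^2e^{-4\pi ika}\hat\phi(-k)}{\lambda(k-i)^2}\in H^2_-,
\]
and $P_+$ maps this function to $F(-i\mu)/(k+i\mu)$. Hence \eqref{eq:proj} yields
\[
q(k)=\frac{\gamma}{(k+i)^2},\qquad
\hat\phi(k)=\frac{b(k+i\mu)+\sigma\gamma}{(k+i)^2},\qquad
\gamma:=\frac{e^{-4\pi\mu a}\hat\phi(i\mu)}{\lambda(\mu+1)^2}.
\]
Here $\gamma\neq0$. Otherwise $\hat\phi(i\mu)=0$, which forces $b=0$, then $\phi=0$, and finally $f=0$ by \eqref{eq:key}.

Now let $f$ be an odd eigenfunction. Such eigenfunctions exist, because the operator is compact, self-adjoint and preserves parity. Using $q$ in place of $\sigma q$ adds $2q$ to $\hat\phi_+$. By a residue computation at $k=i\mu$, this adds
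\[
C_1\sin(2\pi k_0x)+C_2\sinh(2\pi\mu x)
\]
to the right-hand side of \eqref{eq:repr}, where $C_1$ is a non-zero multiple of $q(k_0)\ne0$. This function does not vanish identically on $A$. So, for this kernel, the formula without the sign fails for every odd eigenfunction.

\section{Conclusion and outlook}
\label{sec:concl}

We have derived both parts of the representation theorem from the identity \eqref{eq:key}, by one Fourier inversion and one projection. The proof uses less than Assumption \ref{ass:2} provides. The decay of the kernel enters only through $K,K',K''\in L^1(\R)$, and the differentiability of $\hat K$ is needed only at $\pm k_0$. No decay rate for $N_0$ or for a resolvent kernel is required.

The theorem is exact for every $a>0$. Turning it into rigorous large interval asymptotics is a separate question, raised in \cite[Sect.~6]{Po21}, which calls for bounds on $q$ that account for the dependence of $k_0$ on $a$. We have not addressed it here. The expressions \eqref{eq:L} and \eqref{eq:E} for the interaction of the endpoints may be a convenient starting point.

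\end{document}
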